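\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An Elementary Proof of the Calder\'on-Type Uniqueness Theorem
for Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This Note gives a short, self-contained proof of the theorem of X.~Liu and
X.~Zhang on local uniqueness for stochastic partial differential equations
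with simple characteristics. We apply It\^o's formula to a single bounded
quadratic form, which treats real and non-real characteristic roots
together. The only operator estimates needed are proved by Fourier series.
\end{abstract}

\section{Introduction and the main result}

Calder\'on \cite{C} proved that uniqueness in the non-characteristic Cauchy
problem holds without analyticity of the coefficients, under suitable
simplicity conditions on the characteristic roots. Accounts of his theorem
and of its descendants can be found in \cite{Le,N}.

For stochastic partial differential equations, the requirement that solutions
be adapted obstructs some of the classical arguments. Unique continuation for
equations of second order is studied, for instance, in \cite{LL,LY,Zh}. The
analogue of Calder\'on's theorem for equations of arbitrary order is due to
Liu and Zhang. It was announced in \cite{LZ1} and developed in \cite{LZ2},
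where double characteristics are also considered. Our purpose is to prove the
theorem of \cite{LZ1} by simpler means.

Let $w$ be a one-dimensional standard Brownian motion on a complete filtered
probability space $(\Omega,\cF,\{\cF_t\}_{t\ge0},P)$. Let $T>0$, let
$m,n\ge1$ be integers, and let $U$ be a neighborhood of $0$ in $\R^n$. A
subscript $\cF$ marks a space of adapted processes, and $D=-i\partial$. The
Cauchy problem in question is
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\frac1i\,dD_t^{m-1}u=\sum_{k=0}^{m-1}p_k(t,\omega,x,D_x)D_t^ku\,dt
 +\sum_{|\beta|<m}\big[b_\beta D_{t,x}^\beta u\,dt
 +c_\beta D_{t,x}^\beta u\,dw\big],\\
&D_t^ku(0)=0,\qquad 0\le k<m,
\end{aligned}\right.
\end{equation}
in $(0,T)\times\Omega\times U$, where
$p_k(t,\omega,x,\xi)=\sum_{|\alpha|=m-k}a_\alpha(t,\omega,x)\xi^\alpha$. The
coefficients $a_\alpha,b_\beta,c_\beta$ may be complex, and belong to
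$L^\infty_\cF(\Omega;C^l([0,T]\times\overline U))$ for every $l$. We use the
equation only after integration in time and testing against $C_0^\infty(U)$.

Let $\lambda_j(t,\omega,x,\xi)$, $1\le j\le m$, be the roots in $\tau$ of
$\tau^m-\sum_kp_k(t,\omega,x,\xi)\tau^k$. The hypotheses of \cite{LZ1} are
that, for some constant $\varepsilon>0$, all
$(t,\omega,x)\in(0,T)\times\Omega\times U$ and all real $\xi$ with $|\xi|=1$:
\begin{enumerate}
\item[{\bf (H1)}] the roots are simple;
\item[{\bf (H2)}] each non-real root satisfies $|\Im\lambda_j|\ge\varepsilon$;
\item[{\bf (H3)}] distinct roots satisfy $|\lambda_j-\lambda_k|\ge\varepsilon$.
\end{enumerate}

\begin{theorem}[Liu and Zhang]\label{main}
Assume {\rm(H1)--(H3)}, and let
\[
u\in\bigcap_{k=0}^{m-1}L^2_\cF\big(\Omega;C^k([0,T];H^{m-1-k}(U))\big)
\]
solve \eqref{eq}. Then, for some $T'>0$ and some neighborhood $V\subset U$ of
the origin, $u=0$ in $(0,T')\times V$ almost surely.
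\end{theorem}

The proof of Liu and Zhang, the only earlier one we know, rests on a theory of
stochastic pseudo-differential operators, including asymptotic expansions,
Sobolev boundedness and elliptic parametrices. They diagonalize a first-order
system and prove a Carleman estimate for each scalar factor. Their multiplier
has order one, and so does the resulting It\^o correction.

We use instead a \emph{bounded} multiplier, suggested by the inequality
\[
\gamma\tanh'y+2\mu y\tanh y\ \ge\ \gamma
\qquad(y\in\R,\ \mu\ge\gamma>0).
\]
For the scalar equation $z'=\mu y(t)z$ with $y'=\gamma$, it says that
$(|z|^2\tanh y)'\ge\gamma|z|^2$, whatever the sign and size of $y$. We carry
this over to the whole system. Since the multiplier is bounded, the It\^o
correction, the commutators and the lower-order terms all cost $C\|z\|^2$, and
are absorbed by taking $\gamma$ large. No parametrix, G\aa rding inequality or
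diagonalization of operators is needed. Localization in $x$ is built into the
weight, so the time variable, and hence adaptedness, is left untouched.

Several ingredients are classical. Convex weights and the reduction to first
order are as in \cite{C,N,LZ1}. The matrix $H$ below is the usual symmetrizer
of a strictly hyperbolic system, and indefinite symmetrizers are familiar from
Kreiss \cite{K}. Bounded multipliers modeled on the sign of the imaginary part
of a symbol go back to Nirenberg and Treves \cite{NT}.

\section{Symbols with a large parameter}

We work on $\T^n=\R^n/(2\pi\Z)^n$, and write $(\cdot,\cdot)$ and $\|\cdot\|$
for the inner product and norm of $L^2(\T^n)$. For $\mu\ge1$ put
$\rho=\rho(\xi)=(\mu^2+|\xi|^2)^{1/2}$. Functions and operators may depend on
$\mu$ and on further parameters (later $t,\omega,\gamma,R$).
\emph{Constants denoted by $C$ never depend on these parameters.}

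\begin{definition}
A smooth scalar or matrix function $a$ on $\T^n\times\R^n$ belongs to $S^k$ if
$|\partial_x^\beta\partial_\xi^\alpha a|\le C_{\alpha\beta}\,\rho^{k-|\alpha|}$
for all $\alpha,\beta$. In this case we set
\[
\Op(a)z=\sum_{\xi\in\Z^n}e^{ix\cdot\xi}a(x,\xi)\hat z(\xi)
\qquad\text{for smooth } z=\sum_{\xi\in\Z^n}e^{ix\cdot\xi}\hat z(\xi).
\]
For two operators, $X\equiv Y$ means that $\|(X-Y)z\|\le C\|z\|$ for all
smooth $z$.
\end{definition}

The next lemma is all that we need about these operators. It is an easy case
of the calculus of Kohn and Nirenberg \cite{KN}, and we include the proof.

\begin{lemma}\label{calc}
If $a\in S^0$, then $\Op(a)\equiv0$. If $a\in S^k$ and $b\in S^{1-k}$ with
$0\le k\le1$, then
\[
\Op(a)\Op(b)\equiv\Op(ab),\qquad \Op(a)^*\Op(b)\equiv\Op(a^*b).
\]
\end{lemma}

\begin{proof}
Expand $a=\sum_{\eta\in\Z^n}e^{i\eta\cdot x}a_\eta(\xi)$, and likewise $b$.
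Then $\Op(a)=\sum_\eta e^{i\eta\cdot x}a_\eta(D)$, and integration by parts
gives
$|\partial_\xi^\alpha a_\eta|\le C(1+|\eta|)^{-n-3}\rho^{k-|\alpha|}$ for
$|\alpha|\le1$. The first assertion follows from Parseval's identity. Next,
\begin{align*}
\Op(a)\Op(b)-\Op(ab)&=\sum_{\eta,\kappa}e^{i(\kappa+\eta)\cdot x}
 \big[a_\eta(D+\kappa)-a_\eta(D)\big]b_\kappa(D),\\
\Op(a)^*\Op(b)-\Op(a^*b)&=\sum_{\eta,\kappa}e^{i(\kappa-\eta)\cdot x}
 \big[a_\eta(D+\kappa-\eta)-a_\eta(D)\big]^*b_\kappa(D).
\end{align*}
Since $\rho(\xi)\le(1+|\sigma|)\rho(\xi+\sigma)$ for all $\sigma\in\R^n$, the
mean value theorem yields
\[
|a_\eta(\xi+\sigma)-a_\eta(\xi)|\,|b_\kappa(\xi)|
\le C(1+|\sigma|)^2(1+|\eta|)^{-n-3}(1+|\kappa|)^{-n-3}.
\]
Thus the general term of either series has operator norm at most
$C(1+|\eta|)^{-n-1}(1+|\kappa|)^{-n-1}$, which is summable.
\end{proof}

\section{Proof of Theorem \ref{main}}

We rewrite \eqref{eq} as a weighted first-order system, construct the
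multiplier, and derive a Carleman estimate. We discard a null set outside
which the bounds on the coefficients hold, and omit $\omega$ from the notation.

\subsection*{Step 1. Reduction to a first-order system}

Take open balls $B_1\Subset B_2\Subset B_3\Subset U\cap(-\pi,\pi)^n$ centered
at $0$, and regard them as subsets of $\T^n$. Replace $a_\alpha(t,x)$ by
$a_\alpha(t,\tilde\chi(x)x)$, where $\tilde\chi\in C_0^\infty(B_3;[0,1])$
equals $1$ on $B_2$. The equation is unchanged in $B_2$. The $a_\alpha$ are now
smooth on $[0,T]\times\T^n$ and satisfy (H1)--(H3) there, the endpoints
$t=0,T$ being included by continuity of the roots.

By (H1), (H3), homogeneity and the boundedness of the coefficients, there is
$\delta>0$ such that the roots $\lambda_j(t,x,\zeta)$ stay at least
$\varepsilon|\xi|/2$ apart whenever $\xi\in\R^n\setminus\{0\}$,
$\zeta\in\mathbb C^n$ and $|\zeta-\xi|\le\delta|\xi|$. By the implicit function
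theorem and homogeneity, they are there locally smooth, holomorphic in
$\zeta$, and
\begin{equation}\label{roots}
|\partial_{t,x}^\beta\partial_\zeta^\alpha\lambda_j(t,x,\zeta)|
\le C_{\alpha\beta}|\xi|^{1-|\alpha|}.
\end{equation}
Fix a real $\psi\in C_0^\infty(B_1)$ with $\psi(0)=\max\psi>0$ and
$|\nabla\psi|\le\delta$. From now on $\zeta=\xi+i\mu\nabla\psi(x)$. The
companion matrix
\[
A=\begin{pmatrix}
0&\rho&&\\
&\ddots&\ddots&\\
&&0&\rho\\
p_0(t,x,\zeta)\rho^{1-m}&\cdots&p_{m-2}(t,x,\zeta)\rho^{-1}&p_{m-1}(t,x,\zeta)
\end{pmatrix}
\]
(read $A=p_0(t,x,\zeta)$ if $m=1$) belongs to $S^1$ and has the eigenvalues
$\lambda_j(t,x,\zeta)$. Fix a constant $N$ such that $|A|\le(N-1)\mu$ for
$|\xi|\le3\mu$, where $|A|$ is the operator norm. For
\[
\mu\ge\gamma\ge\max\{1,1/T\},\qquad 0\le t\le1/\gamma,
\]
define
\[
s(t)=N+1-\gamma t,\qquad \phi(t,x)=\psi(x)-\int_0^ts(t')\,dt',\qquad
\ell=iA-\mu sI,\qquad L=\Op(\ell).
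\]
Since $N\le s\le N+1$, we have $\ell\in S^1$. The entries of $L$ are finite
sums of smooth functions times Fourier multipliers of order at most one, so
$L$ maps $L^2$ continuously into $H^{-1}$.

Let $v=\chi u$, where $\chi\in C_0^\infty(B_2)$ equals $1$ on $B_1$. Then
\[
\frac1i\,dD_t^{m-1}v=\sum_kp_k(t,x,D_x)D_t^kv\,dt+f\,dt+g\,dw
\qquad\text{on }\T^n.
\]
Here $f$ and $g$ are supported in $B_2$ and
$|f|+|g|\le C\sum_{|\beta|<m}|D_{t,x}^\beta u|$, because the differential
operator $[p_k(t,x,D_x),\chi]$ has order at most $m-k-1$. Put
\[
z=(z_0,\dots,z_{m-1})^\top,\qquad
z_k=\rho(D)^{m-1-k}\big(e^{\mu\phi}D_t^kv\big),
\]
and $M=\sup_t\sum_{k<m}\|D_t^ku(t)\|_{H^{m-1-k}(U)}$. By assumption,
$\E M^2<\infty$. We have
\begin{equation}\label{conj}
e^{\mu\phi}D_x^\alpha D_t^kv=(D_x+i\mu\nabla\psi)^\alpha\rho(D)^{k+1-m}z_k,
\end{equation}
and the symbol of $(D_x+i\mu\nabla\psi)^\alpha$ is $\zeta^\alpha$ plus a
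polynomial in $(\xi,\mu)$ of degree less than $|\alpha|$ with smooth
coefficients. This gives the first of the bounds
\begin{equation}\label{norms}
\sum_{|\beta|<m}\|e^{\mu\phi}D_{t,x}^\beta v\|\le C\|z\|,\qquad
\|z(t)\|\le C\mu^{m-1}e^{\mu\phi(t,0)}M;
\end{equation}
the second follows from Leibniz's rule and $\phi(t,x)\le\phi(t,0)$. Since
$u=v$ in $B_1$ and $\phi\le0$ outside $B_1$, we obtain
$\|e^{\mu\phi}f\|+\|e^{\mu\phi}g\|\le C(\|z\|+M)$.

For $k<m-1$ we have $\partial_tz_k=i\rho(D)z_{k+1}-\mu sz_k$. In the equation
for $z_{m-1}$ we use \eqref{conj} with $|\alpha|=m-k$; the polynomials of lower
degree contribute terms of norm at most $C\|z\|$. Hence, in $H^{-1}$,
\begin{equation}\label{sys}
dz=(Lz+F)\,dt+G\,dw,\qquad z(0)=0,
\end{equation}
with adapted $F$ and $G$ such that
\begin{equation}\label{FG}
\|F\|+\|G\|\le C(\|z\|+M).
\end{equation}

\subsection*{Step 2. The multiplier}

\begin{lemma}\label{mult}
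There are matrix symbols $q,q_1\in S^0$ and $r_1,r_2,r_3\in S^{1/2}$, with $q$
adapted and smooth in $t$, such that
\begin{equation}\label{squares}
\partial_tq+q\ell+\ell^*q=\frac{\gamma}{4m}I+\sum_{\nu=1}^3r_\nu^*r_\nu+q_1.
\end{equation}
\end{lemma}

\begin{proof}
For $|\xi|>\mu$ we have $|\zeta-\xi|\le\delta|\xi|$, so $A$ has simple
eigenvalues. Let $\Pi_j$ be its eigenprojections, and set
\[
y_j=-\mu^{-1}\Im\lambda_j(t,x,\zeta),\qquad H=\sum_j\Pi_j^*\Pi_j .
\]
Since $\sum_j\Pi_j=I$, the Cauchy--Schwarz inequality gives $H\ge I/m$. Fix
$\theta_0\in C_0^\infty(\{|\xi|<3\};[0,1])$ equal to $1$ for $|\xi|\le2$, let
$\theta=\theta_0(\xi/\mu)$, and define
\begin{equation}\label{q}
q=-\theta^2I+(1-\theta)^2\sum_j\tanh(y_j-s)\,\Pi_j^*\Pi_j .
\end{equation}
Sums over $j$ do not depend on the numbering of the roots, so only a local
numbering is needed. The sum in \eqref{q} is a smooth function of $A$ and $s$.
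Thus $q$ is adapted and smooth in $(t,x,\xi)$. Let $q_1$ be its $t$-derivative
with $s$ held fixed.

\smallskip
\emph{The identity.} Since $\tanh'=1-\tanh^2$ and $y\coth y\ge1$,
\[
\gamma\tanh'y+2\mu y\tanh y=\gamma+\mu h(y)^2,\qquad
h(y)=(2y\coth y-\gamma/\mu)^{1/2}\tanh y.
\]
Moreover $s'=-\gamma$, $\Pi_j\ell=(i\lambda_j-\mu s)\Pi_j$ and
$\Re(i\lambda_j-\mu s)=\mu(y_j-s)$. Therefore
\[
\partial_tq+q\ell+\ell^*q=q_1-\theta^2(\ell+\ell^*)
+(1-\theta)^2\sum_j\big[\gamma+\mu h(y_j-s)^2\big]\Pi_j^*\Pi_j .
\]
As $\Pi_j^*H\Pi_k=\delta_{jk}\Pi_j^*\Pi_j$, this is \eqref{squares} with
\begin{gather*}
r_1=\sqrt\mu\;\theta\Big(\frac{-\ell-\ell^*-\gamma I}{\mu}\Big)^{1/2},\qquad
r_2=\sqrt\gamma\,\Big(\theta^2I+(1-\theta)^2H-\frac{I}{4m}\Big)^{1/2},\\
r_3=\sqrt\mu\,(1-\theta)H^{1/2}\sum_jh(y_j-s)\Pi_j .
\end{gather*}
The matrix under the root in $r_1$ is at least $I$ for $|\xi|\le3\mu$, by the
choice of $N$. The one in $r_2$ is at least $I/(4m)$.

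\smallskip
\emph{The symbol estimates.} Write
$\partial=\partial_{t,x}^\beta\partial_\xi^\alpha$. We claim that, for
$|\xi|>\mu$,
\begin{equation}\label{der}
|\partial\Pi_j|\le C\rho^{-|\alpha|},\qquad
|\partial y_j|\le C(1+|y_j|)\rho^{-|\alpha|}.
\end{equation}
The first bound holds because $|\partial(A/\rho)|\le C\rho^{-|\alpha|}$ and
$A/\rho$ stays in a fixed compact set of matrices with simple eigenvalues. For
the second, follow the root along the segment from $\xi$ to $\zeta$:
\[
y_j=-\mu^{-1}\Im\lambda_j(t,x,\xi)-\Re\int_0^1\nabla\psi\cdot
(\nabla_\zeta\lambda_j)(t,x,\xi+i\sigma\mu\nabla\psi)\,d\sigma .
\]
By \eqref{roots}, the integral is bounded and its derivative $\partial$ is
$O(\rho^{-|\alpha|})$. By (H2) and continuity, near any given point
$\Im\lambda_j(t,x,\xi)$ either vanishes identically or has modulus at least
$\varepsilon|\xi|$. In the first case we are done. In the second,
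$\rho/\mu\le C(1+|y_j|)$, and \eqref{roots} bounds the derivative of the first
term by $C(\rho/\mu)\rho^{-|\alpha|}$. This proves \eqref{der}.

Suppose that $|\Phi^{(k)}(y)|\le C_k(1+|y|)^{\kappa-k}$ for some $\kappa\ge0$
and all $k\ge0$. Since $s$ is bounded, \eqref{der} and the chain rule give,
with $s$ held fixed,
\[
|\partial\,\Phi(y_j-s)|\le C(1+|y_j|)^\kappa\rho^{-|\alpha|}
\le C(\rho/\mu)^\kappa\rho^{-|\alpha|}.
\]
Taking $\Phi=\tanh$ and $\kappa=0$, and noting that $\theta\in S^0$, we get
$q,q_1\in S^0$. We may also take $\Phi=h$ and $\kappa=1/2$, uniformly in
$\gamma/\mu\in(0,1]$. Indeed, $2y\coth y-\gamma/\mu$ is smooth and at least
$\max\{1,|y|\}$, and $y\coth y-|y|$ decays exponentially at infinity with all
its derivatives. Hence $r_3\in S^{1/2}$. Here and for $r_1,r_2$ we use that the
square root is smooth on positive definite matrices, and that each matrix
under a root obeys $S^0$ estimates and has a fixed positive lower bound where
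it is used. Finally $r_1,r_2\in S^{1/2}$, because $\gamma\le\mu\le\rho$.
\end{proof}

\subsection*{Step 3. The Carleman estimate and the conclusion}

\begin{proposition}\label{carl}
Let $z\in L^2_\cF(\Omega;C([0,1/\gamma];L^2))$ satisfy \eqref{sys}, with
$F,G\in L^2_\cF(0,1/\gamma;L^2)$. Then
\[
\gamma\,\E\int_0^{1/\gamma}\|z\|^2dt\le C\,\E\|z(1/\gamma)\|^2
+C\,\E\int_0^{1/\gamma}\big(\|z\|^2+\|F\|^2+\|G\|^2\big)dt,
\]
where $C$ is independent of $\mu$ and $\gamma$.
\end{proposition}

\begin{proof}
Let $Q=\Op(q)$. By Lemmas \ref{calc} and \ref{mult}, $Q$ is uniformly bounded
on $L^2$, and
\[
K:=\partial_tQ+QL+L^*Q\equiv\frac{\gamma}{4m}I+\sum_\nu\Op(r_\nu)^*\Op(r_\nu).
\]
Thus, for every smooth $Z$,
\begin{equation}\label{pos}
\Re(KZ,Z)\ge\Big(\frac{\gamma}{4m}-C\Big)\|Z\|^2 .
\end{equation}
For $R\ge\mu$ let $J=\theta_0(D/R)$. Its symbol is scalar and lies in $S^0$
uniformly in $R$, so $[J,L]\equiv0$ by Lemma \ref{calc}. By density this bound
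extends to $L^2$. The process $Z=Jz$ takes values in a finite-dimensional space
of trigonometric polynomials, and
\[
dZ=(LZ+\tilde F)\,dt+JG\,dw,\qquad
\tilde F=JF+[J,L]z,\qquad \|\tilde F\|\le\|F\|+C\|z\|.
\]
On this space the form $(Q\,\cdot,\cdot)$ is given by an adapted matrix that is
$C^1$ in $t$. The finite-dimensional It\^o formula gives
\begin{align*}
d\Re(QZ,Z)={}&\Re\big[(KZ,Z)+(Q\tilde F,Z)+(QZ,\tilde F)+(QJG,JG)\big]dt\\
&+\Re\big[(QJG,Z)+(QZ,JG)\big]dw .
\end{align*}
The square root of the quadratic variation of the stochastic integral is at
most $C\sup_t\|z\|\,(\int\|G\|^2dt)^{1/2}$, which is integrable. So this
integral has mean zero, by the Burkholder--Davis--Gundy inequality. Integrate,
take expectations, and use \eqref{pos}, $Z(0)=0$ and the boundedness of $Q$:
\[
\frac{\gamma}{4m}\,\E\int_0^{1/\gamma}\|Jz\|^2dt\le C\,\E\|z(1/\gamma)\|^2
+C\,\E\int_0^{1/\gamma}\big(\|z\|^2+\|F\|^2+\|G\|^2\big)dt .
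\]
It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Apply Proposition \ref{carl} to the process $z$ of Step 1, and insert
\eqref{FG}. Fix $\gamma$, independently of $\mu$, so large that the integral of
$\|z\|^2$ on the right is absorbed by the left side. Put
$\phi_0=\max\{0,\phi(1/\gamma,0)\}$. By \eqref{norms},
\[
\E\int_0^{1/\gamma}\|e^{\mu\phi}v\|^2dt\le C\mu^{2m-2}e^{2\mu\phi_0}\,\E M^2
\qquad\text{for all }\mu\ge\gamma .
\]
Since $\psi(0)>0$ and $s>0$, we have $\phi(0,0)>\phi_0$. Hence there are
$c>0$, $T'\in(0,1/\gamma)$ and a ball $V\subset B_1$ centered at $0$ such that
$\phi\ge\phi_0+c$ on $[0,T']\times V$. As $v=u$ on $V$,
\[
\E\int_0^{T'}\!\!\int_V|u|^2\,dx\,dt\le C\mu^{2m-2}e^{-2c\mu}\,\E M^2
\longrightarrow0\qquad(\mu\to\infty).
\]
Thus $u=0$ in $(0,T')\times V$ almost surely.
\end{proof}

\begin{remark}
The time $T'$ and the set $V$ are deterministic and independent of $u$. The
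coefficients $b_\beta$ and $c_\beta$ were never differentiated, so it is enough
that they be bounded and progressively measurable.
\end{remark}

\end{document}
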